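\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[subsection]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}

\newcommand{\on}{\operatorname}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\hc}{\mathbb H}
\newcommand{\ch}{\check}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\ic}{\mathrm{IC}}
\newcommand{\Sp}{\mathrm R}
\newcommand{\pR}{{}^p\mathrm R}
\newcommand{\pH}{{}^p\mathrm H}
\newcommand{\CA}{\mathcal A}
\newcommand{\CE}{\mathcal E}
\newcommand{\CK}{\mathcal K}
\newcommand{\CO}{\mathcal O}
\newcommand{\CP}{\mathcal P}
\newcommand{\CQ}{\mathcal Q}
\newcommand{\CR}{\mathcal R}
\newcommand{\CS}{\mathcal S}
\newcommand{\CT}{\mathcal T}
\newcommand{\tP}{\widetilde{\mathcal P}}
\newcommand{\catp}{\mathbf P(\Gr)}
\newcommand{\catpr}{\mathbf P(\Gr_\R^+)}
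\newcommand{\catdr}{\mathbf D(\Gr_\R)}
\newcommand{\catq}{\mathbf Q(\Gr_\R)}
\newcommand{\Rep}{\on{Rep}}

\begin{document}

\title{A Short Proof of the Real Geometric Satake Equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Nadler's theorem that the perverse sheaves obtained by specialization on the loop Grassmannian of a real reductive group form the category of representations of a connected reductive subgroup $\ch H$ of the dual group. Reductivity is deduced from two symmetries of the specialization and the Borel--Tits theorem. Neither the root system of $\ch H$ nor the classification of real forms is needed for it.
\end{abstract}

\maketitle

\section{Introduction}

The geometric Satake equivalence \cite{Gi95,MV07} builds the dual group $\ch G$ of a connected reductive complex group $G$ out of perverse sheaves on the loop Grassmannian $\Gr$. Nadler \cite{Na05} showed that the loop Grassmannian $\Gr_\R$ of a real form $G_\R$ gives rise in the same way to a subgroup $\ch H\subset\ch G$. The most striking part of his theorem is that $\ch H$ is reductive. This amounts to a decomposition theorem on a real algebraic space, where the theory of weights is not available. In this paper we give a shorter proof of the theorem, which treats all real forms at once.

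\subsection{The associated subgroup}

The group $\ch H$ is trivial for a compact form and is all of $\ch G$ for a split form. In general its rank is the real rank of $G_\R$, and its Weyl group is the small Weyl group.

The difficulty with reductivity can already be seen for $G_\R=\on{PU}(2,1)$, where $\ch H=\on{SL}_2\subset\on{SL}_3$. This $\on{SL}_2$ lies in two subgroups of the form $\on{SL}_2\ltimes\C^2$. They have the same maximal torus and the same irreducible characters as $\on{SL}_2$, so a calculation of weights cannot exclude them. However, neither is stable under an outer automorphism of $\on{SL}_3$. Our proof of reductivity is a uniform version of this remark.

\subsection{Sketch of geometry}

A real form of the Beilinson--Drinfeld Grassmannian degenerates $\Gr$ to $\Gr_\R$. Nearby cycles in this family define the specialization $\Sp$. It takes the category $\catp$ of spherical perverse sheaves to complexes on the union $\Gr_\R^+$ of the even-dimensional orbits. Let $\catpr$ be the category of $G_\R(\R[[t]])$-equivariant perverse sheaves on $\Gr_\R^+$. The perverse specialization is
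$$
\pR=\bigoplus_k\pH^k\circ\Sp:\catp\to\catpr,
$$
and $\catq\subset\catpr$ is the full subcategory of objects isomorphic to subquotients of the objects $\pR(\CP)$. We prove the following.

\begin{Theorem}[Nadler]\label{tmain}
Convolution makes $\catq$ a tensor category. There is a connected reductive algebraic subgroup $\ch H\subset\ch G$ and a tensor equivalence $\catq\simeq\Rep(\ch H)$ which identifies hypercohomology with the forgetful functor and $\pR$ with restriction from $\ch G$ to $\ch H$.
\end{Theorem}

In \cite{Na05}, reductivity comes last. The root system of the reductive quotient of $\ch H$ is found first, with the help of Araki's classification. The unipotent radical is then removed by comparing weights and by a separate calculation for $\on{PU}(p,q)$ with $p+q$ odd.

We use two symmetries instead. The Chern class of an ample line bundle on $\Gr$ acts on the specialization, and this forces $\ch H$ to commute with a certain $\on{SL}_2$. The coordinate change $t\mapsto-t$ acts on the whole family, and this gives an involution of $\ch G$ preserving $\ch H$. The parabolic subgroup that Borel and Tits attach to the unipotent radical of $\ch H$ inherits both symmetries. It then takes a few lines to see that this parabolic is $\ch G$. To our knowledge this argument is new. The commuting $\on{SL}_2$ is familiar for the combinatorially defined dual groups of spherical varieties \cite{SV17,KS17}.

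In constructing $\ch H$ we keep Nadler's plan. The real weight functors, their dimension estimate and parity, the passage to coalgebras, and the treatment of local systems and of the maximal torus are his ideas. We prove what we need of them, and no result of \cite{Na05} is assumed. Two changes shorten the construction.

First, we work over an interval and regard each fiber of the family as a group of unitary loops. The monoidal structures and their compatibility then reduce to the K\"unneth formula. The Whitney and Thom conditions, the four-point Grassmannian and the monoidal structure on the weight functors are not needed. Monoidality over a one-dimensional base goes back to Gaitsgory \cite{Ga01}, and appears in the real setting in \cite[Section 11]{CN24}. Unitary loops are used in \cite{Gi95}, \cite[Section 5]{CN24} and \cite[Section 3]{MT24}.

Second, we replace hyperbolic localization \cite{GM93,Br03}, used for this purpose in \cite{Na05,MT24}, by an elementary statement about an attractor and its basin in the sense of Conley \cite{Co78}. It also computes the perverse filtration, in the manner of \cite{dCM10}.

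For connected $G_\R$, Chen and Nadler \cite{CN24} have another route to semisimplicity. They identify the real Satake category with a category of sheaves on the loop space of a symmetric variety, and apply the decomposition theorem there. We do not use this equivalence.

\subsection{Organization of paper}

Section~\ref{sprel} lists the standard results we rely on. Section~\ref{sspec} treats the specialization and its monoidal structure, Section~\ref{schar} the weight functors, and Section~\ref{sim} the construction of $\ch H$. The proof of Theorem~\ref{tmain} ends in Section~\ref{ssred}. As a complement, Section~\ref{ssroot} recovers the root system of $\ch H$, again without classification.

\section{Preliminaries}\label{sprel}

Sheaves have complex coefficients and are taken in the classical topology. Functors between categories of complexes are derived. We write $\hc$ for hypercohomology and $\odot$ for convolution.

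\subsection{Notation}

Let $\theta$ be the conjugation of $G$ that fixes $G_\R$. Let $P$ be the complexification of a minimal parabolic subgroup of $G_\R$, and let $S\subset P$ be the complexification of a maximal split torus. Put $M=Z_G(S)$. Choose a $\theta$-stable maximal torus $T\subset M$ and a Borel subgroup $T\subset B\subset P$, with unipotent radical $U$ and opposite unipotent subgroup $U^-$. Choose a $\theta$-stable maximal compact subgroup $G_c\subset G$, and put $K=G_c\cap G_\R$.

Let $\Lambda_T$ be the coweight lattice and $\Phi\subset\Lambda_T$ the set of coroots. These are the weights and roots of $\ch G$. The coweight lattice of $S$ is $\Lambda_S=\Lambda_T^\theta$, and $\Lambda_S^+$ is its dominant part. Put
$$
\sigma=1+\theta:\Lambda_T\to\Lambda_S.
$$
Let $W$ be the Weyl group, $W_\R$ the small Weyl group, and $w_M$ the longest element of the Weyl group of $M$. Let $2\ch\rho$ and $2\ch\rho_M$ be the sums of the positive roots of $G$ and of $M$. We also regard them as cocharacters of the dual torus $\ch T$.

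The involution $\theta$ negates the roots of $M$ and permutes the other positive roots. Hence $w_M\theta$ preserves the positive roots and fixes $\ch\rho_M$, and
\begin{equation}\label{edeg}
\langle2\ch\rho,\mu\rangle=\langle\ch\rho,\sigma(\mu)\rangle+\langle2\ch\rho_M,\mu\rangle
\qquad\text{for }\mu\in\Lambda_T.
\end{equation}

\subsection{The loop Grassmannian}

Let $\CO=\C[[t]]$, $\CK=\C((t))$ and $\Gr=G(\CK)/G(\CO)$. Put
$$
\Gr^\lambda=G(\CO)t^\lambda,\qquad S^\mu=U(\CK)t^\mu,\qquad T^\mu=U^-(\CK)t^\mu,
$$
where $\lambda$ is dominant. We use the following facts. The first three are in \cite[Sections 3--7]{MV07}, except for the last sentence of (S2), for which see \cite[Section 5]{NP01}. For the fourth, see \cite{Gi95}, \cite[Section 5]{YZ11} and \cite[Section 5.3]{Zh17}.

\begin{enumerate}
\item[(S1)] Hypercohomology is a tensor equivalence from the category $\catp$ of $G(\CO)$-equivariant perverse sheaves to $\Rep(\ch G)$. Its monoidal structure is given by parallel transport in the family of twisted products over $\mathbb A^2$, whose fibers off the diagonal are ordinary products. For $V=\hc(\CP)$, the weight space $V_\mu$ is $H_c^*(S^\mu,\CP)$, and it lies in degree $\langle2\ch\rho,\mu\rangle$.

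\item[(S2)] The intersection $S^\mu\cap\Gr^\lambda$ is empty unless $t^\mu\in\overline{\Gr^\lambda}$. We have $\dim(S^\mu\cap\Gr^\lambda)\le\langle\ch\rho,\lambda+\mu\rangle$ and $\dim(T^\mu\cap\Gr^\lambda)\le\langle\ch\rho,\lambda-\mu\rangle$. If $\mu\in W\lambda$, then $S^\mu\cap\Gr^\lambda$ is the cell $U(\CO)t^\mu$, which is a point when $\mu$ is antidominant.

\item[(S3)] The convolution map $\Gr\tilde\times\Gr\to\Gr$ is stratified semismall.

\item[(S4)] The Chern class of an ample line bundle acts on $\hc$ as an element $e=\sum_\alpha e_\alpha$ of $\on{Lie}\ch G$. Here $\alpha$ runs over the simple roots of $\ch G$, and each $e_\alpha$ is a nonzero root vector.
\end{enumerate}

The parity of $\langle2\ch\rho,\mu\rangle$ is constant on each component of $\Gr$. Filtering by $\langle2\ch\rho,\mu\rangle$, we therefore obtain from (S1)
\begin{equation}\label{eunion}
H_c^*(Z,\CP)=\bigoplus_{S^\mu\subset Z}V_\mu
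\end{equation}
for any locally closed union $Z$ of orbits $S^\mu$. Restriction to a closed union is the evident projection, and extension from an open union is the evident inclusion.

\subsection{The real loop Grassmannian}

The space $\Gr_\R$ is the fixed set of $\theta$ in $\Gr$, and a subscript $\R$ on a subset of $\Gr$ denotes its intersection with $\Gr_\R$. We use the Cartan and Iwasawa decompositions over $\R((t))$ \cite[4.4.3]{BrT72}, \cite[Section 5]{Mi88}. They say that the orbits of $G_\R(\R[[t]])$ are the sets $\Gr_\R^\lambda$ with $\lambda\in\Lambda_S^+$, and that
$$
\Gr_\R=\bigsqcup_{\nu\in\Lambda_S}S^\nu_\R=\bigsqcup_{\nu\in\Lambda_S}T^\nu_\R.
$$
The orbit $\Gr_\R^\lambda$ has real dimension $\langle2\ch\rho,\lambda\rangle$, and contains $t^\nu$ for $\nu\in W_\R\lambda$.

Let $\catdr$ be the $G_\R(\R[[t]])$-equivariant derived category. Since $G_\R(\R[[t]])/K$ is contractible, it is also the category of $K$-equivariant complexes constructible along the orbits \cite[Section 3.7]{BL94}. The set $\Gr_\R^+$ is open and closed, and carries the self-dual perverse $t$-structure. A perverse sheaf restricted to $\Gr_\R^\lambda$ lies in degrees at most $-\langle\ch\rho,\lambda\rangle$.

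The real points of a variety of complex dimension $d$ have real dimension at most $d$. So the bounds in (S2) and (S3) hold for the real dimensions of the real loci. In particular, convolution on $\Gr_\R^+$ is $t$-exact.

\section{Specialization}\label{sspec}

In this section, we describe the specialization over an interval and show that it commutes with convolution.

\subsection{The family}\label{ssfam}

Let $I=[0,\frac12]$ and $q_s=t^2+s^2$. For $s\in I$, consider the pairs $(\CE,\beta)$ consisting of a $G$-torsor on $\mathbb A^1$ and a trivialization away from $\pm is$. Those fixed by conjugation form the fiber $Y_s$ of a family $Y\to I$ on which $G_\R$ acts. We have $Y_0=\Gr_\R$. The coordinate $t-is$ identifies the complement of $Y_0$ with $\Gr\times(0,\frac12]$. Let $j$ be the inclusion of this complement.

Fix a real representation $E$ of $G_\R$ whose complexification is a faithful representation of $G$. A point $y\in Y_s$ defines an $\R[t]$-lattice $L_y\subset E[t,q_s^{-1}]$. The points with
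$$
q_s^NE[t]\subset L_y\subset q_s^{-N}E[t]
$$
form a compact semialgebraic set. The map $y\mapsto(s,\,q_s^NL_y\bmod q_s^{2N})$ embeds it in $I\times\on{Grass}(E^{\oplus4N})$, where we use the basis $1,t,\dots,t^{4N-1}$ of $\R[t]/q_s^{2N}$. Every sheaf below is supported on such a set, and we tacitly replace $Y$ by it.

For $\CP\in\catp$, put
$$
\tP=j_*(\CP\boxtimes\C),\qquad \Sp(\CP)=\tP|Y_0.
$$
These complexes are $G_\R$-equivariant. The groups $G_\R(\R[t]/q_s^{2N})$ form a smooth family acting on $Y$, so $\Sp(\CP)$ is constructible along the orbits by smooth base change. Thus $\Sp(\CP)\in\catdr$. Nadler defines $\Sp$ using one half of a complex curve bounded by its real locus. In a real local coordinate, his family and sheaf are the product of ours with an interval, so the definitions agree.

Let $Z\subset Y$ be locally closed, with $Z\setminus Y_0=Z'\times(0,\frac12]$. A half-open interval has no compactly supported cohomology. So restriction to the two ends of $I$ gives a map
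$$
\on{sp}_Z:H_c^*(Z\cap Y_0,\Sp(\CP))\xleftarrow{\ \sim\ }H_c^*(Z,\tP)\longrightarrow H_c^*(Z',\CP).
$$
These maps commute with the long exact sequences of closed and open subsets. For $Z=Y$ the second arrow is an isomorphism, because $\tP$ is a direct image under $j$. We use this to identify
\begin{equation}\label{ehyp}
\hc(\Sp(\CP))=\hc(\CP).
\end{equation}
The identification is $G_\R$-equivariant. Since $G$ is connected, $G_\R$ acts trivially on both sides.

\subsection{Unitary loops}

Let $LG$ be the group of smooth maps from the unit circle to $G$. Let $L^+G$ be the subgroup of maps that extend holomorphically to the disk, and $\Omega G_c$ the subgroup of maps to $G_c$ that send $1$ to $1$. Multiplication $\Omega G_c\times L^+G\to LG$ is a diffeomorphism \cite[Theorem 8.1.1 and Section 8.6]{PS86}.

Let $y=(\CE,\beta)\in Y_s$. Comparing $\beta$ with a trivialization of $\CE$ near the closed disk gives a loop, well defined modulo $L^+G$. Let $\gamma_y\in\Omega G_c$ be its first factor. It depends continuously on $y$, since locally in $y$ the trivialization can be chosen continuously. By uniqueness of the factorization, $y\mapsto\gamma_y$ identifies $Y_s$ with the group of all $\gamma\in\Omega G_c$ that extend meromorphically to the disk, have poles only at $\pm is$, and satisfy $\gamma(\bar t)=\theta(\gamma(t))$. For the same reason $\gamma_{ky}=k\gamma_yk^{-1}$ for $k\in K$. We obtain a continuous $K$-equivariant multiplication
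$$
m:Y\times_IY\to Y.
$$

The Laurent expansion of $\gamma_y$ at $is$ is a section of $G(\CK)\to\Gr$ when $s>0$, and of $G_\R(\R((t)))\to\Gr_\R$ when $s=0$. A section identifies the twisted product with the ordinary product. Hence in every fiber
$$
\CA_1\odot\CA_2=m_*(\CA_1\boxtimes\CA_2),
$$
and the K\"unneth formula gives a natural isomorphism
\begin{equation}\label{ekun}
\hc(\CA_1)\otimes\hc(\CA_2)\simeq\hc(\CA_1\odot\CA_2).
\end{equation}
On $\Gr_\R$ we take this as the monoidal structure of $\hc$. It is associative because $m$ is.

\begin{Lemma}\label{lsection}
On $\catp$, the isomorphism \eqref{ekun} defined by any continuous section of $G(\CK)\to\Gr$ is the monoidal structure of {\rm(S1)}.
\end{Lemma}

\begin{proof}
Let $v_a\in\hc(\CP_a)$ for $a=1,2$. By parity, $v_2$ lifts to a $G(\CO)$-equivariant class $\tilde v_2$. Let $p_1$ and $p_2$ be the projections of $\Gr\tilde\times\Gr$ to $\Gr$ and to the stack $G(\CO)\backslash\Gr$. Under the trivialization given by any section, the class $p_1^*v_1\cup p_2^*\tilde v_2$ becomes $v_1\times v_2$. The same formula defines a class on the whole family over $\mathbb A^2$, and off the diagonal this class is again $v_1\times v_2$.
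\end{proof}

\subsection{Monoidal structure}

\begin{Proposition}\label{pmon}
There is an isomorphism $\Sp(\CP_1)\odot\Sp(\CP_2)\simeq\Sp(\CP_1\odot\CP_2)$ which induces the identity of $\hc(\CP_1)\otimes\hc(\CP_2)$ on hypercohomology.
\end{Proposition}

\begin{proof}
Let $\CA=\tP_1\boxtimes_I\tP_2$ on $Y\times_IY$, and write $j$ also for the inclusion of the locus $s>0$ in this space. We claim that $\CA\to j_*j^*\CA$ is an isomorphism.

Let $y_a\in Y_0$, and let $B_a$ be a compact semialgebraic neighborhood of $y_a$ in the ambient Grassmannian. The direct image to $I$ of $\tP_a|(I\times B_a)$ is constructible, and so is constant on some interval $(0,\delta)$. Therefore the stalk of $\tP_a$ at $y_a$ is
$$
\varinjlim_{B_a}H^*(B_a\cap Y_s,\tP_a),
$$
where $s>0$ is small depending on $B_a$. The stalk of $j_*j^*\CA$ at $(y_1,y_2)$ has the same description with the neighborhoods $B_1\times B_2$. The claim now follows from the K\"unneth formula.

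By the claim,
$$
m_*\CA=j_*m_*j^*\CA=j_*((\CP_1\odot\CP_2)\boxtimes\C).
$$
Restriction to $Y_0$ and proper base change give the isomorphism. The cup product $\hc(\tP_1)\otimes\hc(\tP_2)\to\hc(\CA)$ restricts to \eqref{ekun} both at $s=0$ and at $s=\frac12$. Together with Lemma~\ref{lsection}, this gives the assertion about hypercohomology.
\end{proof}

\section{Character functors}\label{schar}

In this section, we use a flow on $Y$ to calculate the hypercohomology of the objects of $\catq$.

\subsection{Flows}

For $\nu\in\Lambda_S$, put
$$
\CS^\nu=S_\R^\nu\ \sqcup\bigsqcup_{\sigma(\mu)=\nu}S^\mu\times(0,\tfrac12].
$$
These sets partition $Y$. Define $\CT^\nu$ in the same way from the orbits $T^\mu$.

Let $(\,,\,)$ be the trace form of $E$ on $\Lambda_T\otimes\R$. It is positive definite and invariant under $W$ and $\theta$. Give $E$ an inner product for which the weight spaces of $S$ are orthogonal. Let $p_y$ be the orthogonal projection onto the subspace of $E^{\oplus4N}$ defined by $y$. For $\xi$ in the open dominant chamber of $\Lambda_S\otimes\R$, define a flow and a function on $Y$ by
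$$
\varphi_\xi^\tau(y)=\exp(-\tau\xi)y,\qquad f_\xi(y)=2N\on{tr}_E(\xi)-\on{tr}(\xi p_y).
$$

\begin{Lemma}\label{lflow}
The function $f_\xi$ is strictly increasing along nonconstant trajectories. It tends to $(\xi,\nu)$ as $\tau\to+\infty$ on $\CS^\nu$, and as $\tau\to-\infty$ on $\CT^\nu$.
\end{Lemma}

\begin{proof}
Let $w$ be a Pl\"ucker vector of $y$. Up to a constant, $f_\xi(\varphi_\xi^\tau y)$ is the derivative of $\log\|\exp(-\tau\xi)w\|$. The latter function is strictly convex unless $w$ is an eigenvector of $\xi$.

A point of $S^\mu$ flows to a point $ut^\mu$ with $u\in(U\cap M)(\CK)$. The lattice of this point is a direct sum of lattices in the weight spaces of $S$. The value of $f_\xi$ depends only on their indices, which the unipotent element $u$ does not change. At $t^\mu$ the value is $(\xi,\mu)$ if $s=0$, and $(\xi,\mu)+(\xi,\theta\mu)$ if $s>0$. The argument for $T^\mu$ is the same.
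\end{proof}

For $n\in\frac12\Z$, let $\CS_n$ be the union of the $\CS^\nu$ with $\langle\ch\rho,\nu\rangle=n$. Define $\CS_{\le n}$, $\CS_{\ge n}$, $\CT_{\le n}$ and so on in the same way. When we take the cohomology of a complex that lives on one fiber, these sets are understood to be intersected with that fiber.

\begin{Proposition}\label{pattr}
The set $\CS_{\le n}$ is closed, $\CT_{\le n}$ is an open neighborhood of it, and each $\CS^\nu\subset\CS_n$ is open and closed in $\CS_n$. For a $G_\R$-equivariant complex $\CA$ on $Y$ or on a fiber of $Y$, restriction is an isomorphism
$$
H^*(\CT_{\le n},\CA)\xrightarrow{\ \sim\ }H^*(\CS_{\le n},\CA).
$$
\end{Proposition}

\begin{proof}
The weight $\ch\rho-\ch\rho_M$ is fixed by $\theta$ and is positive on the simple coroots outside $M$. So its dual vector $\xi$ lies in the open chamber, and $(\xi,\nu)=\langle\ch\rho,\nu\rangle$ for $\nu\in\Lambda_S$. Put $c=n+\frac14$, and consider the decreasing family of compact sets
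$$
N_\tau=\{y:f_\xi(\varphi_\xi^\tau y)\le c\}.
$$
By the lemma, $\CS_{\le n}$ is their intersection, and $\CT_{\le n}$ is the union of their interiors. It also contains each $N_\tau$.

Write $\nu(y)=\nu$ for $y\in\CS^\nu$. For all small $\eta$, the function $y\mapsto(\xi+\eta,\nu(y))$ is a supremum of continuous functions, by the lemma. Hence on $\CS_n$ both functions $\pm(\eta,\nu(y))$ are lower semicontinuous, and $\nu(y)$ is locally constant.

Let $\Sigma=f_\xi^{-1}(c)$. Each trajectory in $\CT_{\le n}\setminus\CS_{\le n}$ crosses $\Sigma$ once, and the crossing time is continuous. So the flow identifies this set with $\R\times\Sigma$, and there $\CA$ is pulled back from $\Sigma$. By excision and homotopy invariance,
$$
H^*(\CT_{\le n},N_\tau;\CA)=H^*([-\tau,\infty)\times\Sigma,\{-\tau\}\times\Sigma;\CA)=0.
$$
Finally, $H^*(\CS_{\le n},\CA)=\varinjlim H^*(N_\tau,\CA)$ by compactness.
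\end{proof}

\subsection{Real weight functors}

\begin{Proposition}\label{pwt}
For $\CA\in\catpr$, the group $F^\nu(\CA)=H_c^*(S_\R^\nu,\CA)$ is concentrated in degree $\langle\ch\rho,\nu\rangle$. In particular, $F^\nu$ is exact.
\end{Proposition}

\begin{proof}
Let $n=\langle\ch\rho,\nu\rangle$, and let $\mathbb D$ be Verdier duality. By Proposition~\ref{pattr},
$$
H_c^d(\CS_n,\CA)=H^d(\CS_{\le n},\CS_{<n};\CA)\simeq H^d(\CT_{\le n},\CT_{<n};\CA)=H_c^{-d}(\CT_n,\mathbb D\CA)^*.
$$
On $\Gr_\R^\lambda$, both $\CA$ and $\mathbb D\CA$ lie in degrees at most $-\langle\ch\rho,\lambda\rangle$. By (S2), the sets $\CS_n$ and $\CT_n$ meet $\Gr_\R^\lambda$ in dimensions at most $\langle\ch\rho,\lambda\rangle+n$ and $\langle\ch\rho,\lambda\rangle-n$. So the first group vanishes for $d>n$ and the last for $d<n$.
\end{proof}

\begin{Lemma}\label{llow}
Let $\CA\in\catdr$ be nonzero, let $\lambda$ be maximal with $\CA|\Gr_\R^\lambda\ne0$, and let $\nu\in W_\R\lambda$ be antidominant. Then $H_c^*(S_\R^\nu,\CA)$ is the stalk of $\CA$ at $t^\nu$, and so is nonzero.
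\end{Lemma}

\begin{proof}
By (S2), $S^\nu$ meets only the orbits $\Gr^{\lambda'}$ with $\lambda'\ge\lambda$, and it meets $\Gr^\lambda$ only at $t^\nu$.
\end{proof}

\subsection{Relation to specialization}

Fix $\CP\in\catp$, and put $V=\hc(\CP)$ and $\CR=\Sp(\CP)$. Let $V(k)$ be the sum of the weight spaces $V_\mu$ with $\langle2\ch\rho_M,\mu\rangle=k$.

\begin{Proposition}\label{psp}
The map $\on{sp}_Z$ is an isomorphism when $Z$ is $\CS_{\le n}$, $\CS_{\ge n}$ or $\CS^\nu$.
\end{Proposition}

\begin{proof}
Since $\CT_{\le n}$ is open and $\tP=j_*(\CP\boxtimes\C)$, restriction to the fiber $s=\frac12$ is an isomorphism $H^*(\CT_{\le n},\tP)\simeq H^*(\CT_{\le n},\CP)$. By Proposition~\ref{pattr}, the same is true of $\CS_{\le n}$. The five lemma gives the result for $\CS_{\ge n}$ and $\CS_n$, and the case of $\CS^\nu$ is a direct summand of the latter.
\end{proof}

In particular, $H_c^*(S_\R^\nu,\CR)=0$ unless $\nu\in\sigma(\Lambda_T)$, in which case $\langle\ch\rho,\nu\rangle\in\Z$ by \eqref{edeg}. By Lemma~\ref{llow}, $\CR$ is indeed supported on $\Gr_\R^+$. Propositions~\ref{pwt} and~\ref{psp}, with \eqref{edeg} and \eqref{eunion}, now give
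\begin{equation}\label{echar}
F^\nu(\pH^k\CR)=H_c^{\langle\ch\rho,\nu\rangle+k}(S_\R^\nu,\CR)=V(k)\cap\bigoplus_{\sigma(\mu)=\nu}V_\mu.
\end{equation}

\begin{Corollary}\label{cfiber}
On $\catq$ there is a natural isomorphism $\hc\simeq\bigoplus_\nu F^\nu$. This functor is exact and faithful.
\end{Corollary}

\begin{proof}
Let $F_n=H_c^n(\CS_n,\cdot)$, the sum of the $F^\nu$ with $\langle\ch\rho,\nu\rangle=n$. By Proposition~\ref{pwt}, the filtration by the sets $\CS_{\le n}$ computes the hypercohomology of a perverse sheaf as the cohomology of a natural complex
$$
\cdots\to F_n\to F_{n+1}\to\cdots.
$$
If $\CP$ is simple, then $V$ lies in degrees of a single parity. By \eqref{echar} the differential then vanishes on $\pH^k\CR$. Since the $F_n$ are exact, it vanishes on all subquotients of sums of such objects. Faithfulness follows from exactness and Lemma~\ref{llow}.
\end{proof}

Write $\CR_{\le k}$ and $\CR_{>k}$ for the perverse truncations.

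\begin{Theorem}\label{tfilt}
The map $\hc(\CR_{\le k})\to\hc(\CR)=V$ is injective, with image $\bigoplus_{l\le k}V(l)$. Consequently there are natural identifications
$$
\hc(\pH^k\CR)=V(k),\qquad\hc(\pR(\CP))=V.
$$
The second takes $F^\nu(\pR(\CP))$ to $\bigoplus_{\sigma(\mu)=\nu}V_\mu$.
\end{Theorem}

\begin{proof}
For $n\in\Z$, consider the commutative square
$$
\begin{array}{ccc}
H_c^{n+k}(\CS_{\ge n},\CR_{\le k})&\longrightarrow&\hc^{n+k}(\CR_{\le k})\\
\downarrow&&\downarrow\\
H_c^{n+k}(\CS_{\ge n},\CR)&\longrightarrow&\hc^{n+k}(\CR).
\end{array}
$$
By Proposition~\ref{pwt}, we have $H_c^d(\CS_{\ge n},\CR_{>k})=0$ for $d\le n+k$, and $H^{n+k}(\CS_{<n},\CR_{\le k})=0$. So the left map is bijective and the top map is surjective. By Proposition~\ref{psp} and \eqref{eunion}, the bottom map is the inclusion of those $V_\mu$ of degree $n+k$ that have $\langle\ch\rho,\sigma(\mu)\rangle\ge n$. By \eqref{edeg}, this condition means $\langle2\ch\rho_M,\mu\rangle\le k$. This proves the first assertion, and the identifications follow from the truncation triangles.

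Now let $v\in V_\mu\subset V(k)$ have degree $n+k$. By \eqref{eunion} and \eqref{echar}, the corresponding class in the upper left corner restricts to zero on every $\CS^\nu\subset\CS_n$ with $\nu\ne\sigma(\mu)$. So its image in $\hc(\pH^k\CR)$ lies in $F^{\sigma(\mu)}$.
\end{proof}

\section{The image category}\label{sim}

In this section, we construct $\ch H$ as a closed subgroup of $\ch G$.

\subsection{Convolution}

\begin{Proposition}\label{ppmon}
There is an isomorphism $\pR(\CP_1)\odot\pR(\CP_2)\simeq\pR(\CP_1\odot\CP_2)$ which induces the identity of $\hc(\CP_1)\otimes\hc(\CP_2)$ on hypercohomology. The category $\catq$ is closed under convolution.
\end{Proposition}

\begin{proof}
We may assume that $\CP_1$ and $\CP_2$ are simple. Put $\CR=\Sp(\CP_1)$ and $\CR'=\Sp(\CP_2)$. Since convolution is $t$-exact, the maps $\CR_{\le a}\odot\CR'_{\le b}\to\CR\odot\CR'$ induce the usual K\"unneth isomorphisms
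$$
\bigoplus_{a+b=k}\pH^a\CR\odot\pH^b\CR'\xrightarrow{\ \sim\ }\pH^k(\CR\odot\CR').
$$
By Proposition~\ref{pmon} the target is $\pH^k\Sp(\CP_1\odot\CP_2)$, and the product of classes $v\in\hc(\CR_{\le a})$ and $v'\in\hc(\CR'_{\le b})$ maps to $v\otimes v'$. By Theorem~\ref{tfilt} the induced map is therefore the identity, up to the Koszul signs that come from removing the shifts. Each of $\hc(\pH^a\CR)$ and $\hc(\pH^b\CR')$ has a single parity. So the sign depends only on $(a,b)$, and we absorb it into the isomorphism. The last assertion follows because convolution is exact.
\end{proof}

The isomorphism is natural, since $\hc$ is faithful on $\catq$.

\subsection{Tannakian formalism}

\begin{Proposition}\label{ptan}
There is a closed subgroup $\ch H\subset\ch G$ and an equivalence $\catq\simeq\Rep(\ch H)$ taking $\odot$ to $\otimes$, $\hc$ to the forgetful functor, and $\pR$ to restriction.
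\end{Proposition}

\begin{proof}
The category $\catq$ is abelian, and $\hc$ is exact and faithful on it. So $\hc$ identifies $\catq$ with the finite-dimensional comodules over a coalgebra $C$. A bifunctor that covers the tensor product of vector spaces comes from a unique coalgebra map $C\otimes C\to C$. For these two statements see \cite[Propositions 2.14 and 2.16]{DM82}. By \eqref{ekun}, the second applies to convolution.

By Theorem~\ref{tfilt}, $\pR$ commutes with the fiber functors, so it comes from a coalgebra map $r:\C[\ch G]\to C$. The image of $r$ contains the matrix coefficients of every subquotient of every $\pR(\CP)$, so $r$ is surjective. By Proposition~\ref{ppmon}, $r$ is multiplicative. Hence $\ch H=\on{Spec}C$ is a closed submonoid scheme of $\ch G$.

Such a submonoid is a subgroup. Indeed, let $A$ be a finitely generated $\C$-algebra and $h\in\ch H(A)$. The descending chain of closed subschemes $h^n\ch H_A$ is stationary, so $h\ch H_A=\ch H_A$ and $h^{-1}\in\ch H(A)$. In characteristic zero, $\ch H$ is reduced.
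\end{proof}

Thus $\catq$ is a rigid tensor category, with the unique constraints that $\hc$ respects. We record three consequences of the construction. Let $\ch S=(\ch T^\theta)^0$. This is the subtorus of $\ch T$ with character lattice $\sigma(\Lambda_T)$, and restriction of characters is the map $\sigma$.

\begin{Lemma}\label{lbasic}
\begin{enumerate}
\item The group $\ch H$ is the common stabilizer in $\ch G$ of the subspaces $\hc(\CQ)\subset\hc(\CP)$, where $\CQ$ runs over the subobjects of all the $\pR(\CP)$.
\item We have $\ch S\subset\ch H$, and the weight spaces of $\ch S$ are the $F^\nu$. Every nonzero representation of $\ch H$ has a weight $\nu\in\Lambda_S$ that is antidominant for $G$.
\item The group $G_\R$ acts trivially on $\hc(\CQ)$ for every $\CQ\in\catq$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The subspaces in (1) are exactly the $\ch H$-stable subspaces of representations of $\ch G$, so (1) is Chevalley's theorem. By Corollary~\ref{cfiber} and Theorem~\ref{tfilt}, they are stable under $\ch S$, with weight spaces $F^\nu$. With Lemma~\ref{llow}, this gives (2). Part (3) holds because $\hc(\CQ)$ is a subquotient of a space \eqref{ehyp}, or of its associated graded.
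\end{proof}

\section{The associated subgroup}

In this section, we show that $\ch H$ is connected and reductive, and then find its roots.

\subsection{Two symmetries}

In the notation of (S4), let $e_M$ be the sum of the $e_\alpha$ over the simple coroots $\alpha$ of $M$. Then $e_M$ and $2\ch\rho_M$ belong to a principal $\mathfrak{sl}_2$-triple of the Levi subgroup $\ch M\subset\ch G$ dual to $M$.

\begin{Proposition}\label{psl2}
The group $\ch H$ centralizes this triple. In particular, it commutes with a representative of $w_M$ in the normalizer of $\ch T$.
\end{Proposition}

\begin{proof}
The subspaces $V(k)=\hc(\pH^k\Sp(\CP))$ are $\ch H$-stable, so $\ch H$ centralizes $2\ch\rho_M$.

The Chern class of a $G$-equivariant ample line bundle is a morphism $\CP\to\CP[2]$. It specializes to a morphism $\Sp(\CP)\to\Sp(\CP)[2]$, and so gives morphisms
\begin{equation}\label{elef}
\pH^k\Sp(\CP)\to\pH^{k+2}\Sp(\CP)
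\end{equation}
in $\catq$. By Theorem~\ref{tfilt}, the induced map $V(k)\to V(k+2)$ is the component of $e$ of weight $2$ for $2\ch\rho_M$. For a simple coroot $\alpha$, the number $\langle2\ch\rho_M,\alpha\rangle$ is $2$ if $\alpha$ belongs to $M$, and is at most $0$ otherwise. So this component is $e_M$, and $\ch H$ commutes with it.

Two members of a triple determine the third, so $\ch H$ centralizes the triple. The Weyl element of the principal $\on{SL}_2\to\ch M$ represents $w_M$.
\end{proof}

The map $t\mapsto-t$ fixes $q_s$. It therefore defines a fiberwise involution $\iota$ of $Y$, which commutes with $G_\R$.

\begin{Proposition}\label{piota}
The involution $\iota$ induces an involution $\ch\iota$ of $\ch G$. It preserves $\ch T$ and $\ch H$, and acts on $\Lambda_T$ by $w_M\theta$.
\end{Proposition}

\begin{proof}
For $s>0$, the map $t\mapsto-t$ exchanges $is$ and $-is$. In the coordinate $u=t-is$, the involution $\iota$ therefore acts on $\Gr$ through the automorphism $g(u)\mapsto\theta(g)(-u)$ of $G(\CK)$. So $\iota^*$ is a monoidal autoequivalence of $\catp$. This automorphism carries sections of $G(\CK)\to\Gr$ to sections, so the pullback $\iota^*:\hc(\CP)\to\hc(\iota^*\CP)$ is monoidal by Lemma~\ref{lsection}. We obtain an involution $\ch\iota$ of $\ch G$ with
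\begin{equation}\label{eiota}
\iota^*(gv)=\ch\iota(g)\,\iota^*(v).
\end{equation}

Pullback preserves cohomological degree, so $\ch\iota$ fixes $2\ch\rho$. Hence it preserves $\ch T$ and the positive roots. For dominant $\lambda$, the dominant conjugate of $\theta\lambda$ is $w_M\theta\lambda$, so $\iota$ carries $\Gr^\lambda$ to $\Gr^{w_M\theta\lambda}$. Thus $\ch\iota$ acts by $w_M\theta$ on highest weights, and so on $\Lambda_T$.

In particular $\ch\iota$ fixes $2\ch\rho_M$, and $\iota^*$ respects the decomposition into the spaces $V(k)$. Since $\iota$ acts on all of $Y$, we have $\iota^*\pR(\CP)=\pR(\iota^*\CP)$, compatibly with Theorem~\ref{tfilt}. So $\iota^*$ permutes the subspaces of Lemma~\ref{lbasic}(1), and $\ch\iota(\ch H)=\ch H$.
\end{proof}

Composing the two symmetries gives the following.

\begin{Corollary}\label{ctheta}
There is an automorphism of $\ch G$ that preserves $\ch H$ and $\ch T$ and acts on $\Lambda_T$ by $\theta$.
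\end{Corollary}

\subsection{Reductivity}\label{ssred}

We recall the theorem of Borel and Tits.

\begin{Theorem}[\cite{BoT71}, Section 3; \cite{Hu75}, Section 30.3]
Let $\ch N\subset\ch G$ be a closed unipotent subgroup. There is a parabolic subgroup $\Pi\subset\ch G$ such that $\ch N$ lies in the unipotent radical $\Pi_u$, the normalizer of $\ch N$ lies in $\Pi$, and every automorphism of $\ch G$ that preserves $\ch N$ also preserves $\Pi$.
\end{Theorem}

\begin{proof}[Proof of Theorem~\ref{tmain}]
By Proposition~\ref{ptan}, it remains to show that $\ch H$ is connected and reductive.

Let $\CQ$ correspond to a representation of $\pi_0(\ch H)$. Its only $\ch S$-weight is $0$, so by Lemma~\ref{llow} it is supported at the base point. By Lemma~\ref{lbasic}(3), its equivariant structure is trivial. Thus $\CQ$ is a sum of copies of the unit object, and $\ch H$ is connected.

Let $\Pi$ be the parabolic subgroup attached to the unipotent radical $\ch H_u$. It contains the normalizer of $\ch H$. The cocharacter $2\ch\rho-2\ch\rho_M$ takes values in $\ch S\subset\ch H$, and $2\ch\rho_M$ centralizes $\ch H$. So $\Pi$ contains the image of the regular cocharacter $2\ch\rho$, and therefore contains $\ch T$.

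Let $\chi\in\Lambda_T$ be the sum of the roots of $\Pi_u$. By Corollary~\ref{ctheta} we have $\theta\chi=\chi$, so $\sigma(\chi)=2\chi$. The line $\det\on{Lie}\Pi_u$ and its dual are representations of $\ch H$, with $\ch S$-weights $2\chi$ and $-2\chi$. By Lemma~\ref{lbasic}(2), both weights are antidominant. Since $\chi$ lies in the span of $\Phi$, it is zero. For a proper parabolic subgroup the sum $\chi$ is nonzero. Hence $\Pi=\ch G$, and $\ch H_u\subset\Pi_u$ is trivial.
\end{proof}

\begin{Corollary}\label{css}
The category $\catq$ is semisimple. Its simple objects are intersection cohomology sheaves $\ic_\R^\lambda$ of orbits $\Gr_\R^\lambda$ with trivial coefficients. We have
$$
\Sp(\CP)\simeq\bigoplus_k\pH^k\Sp(\CP)[-k],
$$
and $\Sp$ preserves perversity if and only if $G_\R$ is quasi-split.
\end{Corollary}

\begin{proof}
Let $\CQ$ be the intersection cohomology sheaf of an equivariant local system on $\Gr_\R^\lambda$, and suppose $\CQ\in\catq$. By Lemma~\ref{llow}, its stalk at the antidominant point $t^\nu$ is the summand $F^\nu(\CQ)$ of $\hc(\CQ)$. The group $M_\R$ commutes with the flow, so it preserves this summand, and it acts trivially by Lemma~\ref{lbasic}(3). The stabilizer of $t^\nu$ is an extension of a parabolic subgroup of $G_\R$ by a connected group, so $M_\R$ meets each of its components. Thus the local system is trivial.

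The maps $e_M^k:V(-k)\to V(k)$ are bijective for $k\geq0$. So the iterates of \eqref{elef} are isomorphisms $\pH^{-k}\Sp(\CP)\to\pH^k\Sp(\CP)$. By Deligne's criterion \cite{De94}, a complex with such a Lefschetz operator is the sum of its shifted cohomology objects. Finally, $V=V(0)$ for all $V$ exactly when $\ch\rho_M=0$, that is, when $M=T$.
\end{proof}

In the body of \cite{Na05}, $\catq$ is defined using only the subquotients that respect the grading of $\pR$. By semisimplicity, this gives the same category.

\subsection{Root system}\label{ssroot}

The following is Nadler's description of the root datum. Let $\Phi_0=\{\alpha\in\Phi:\langle\ch\rho_M,\alpha\rangle=0\}$.

\begin{Theorem}
The torus $\ch S$ is maximal in $\ch H$, and the Weyl group of $\ch H$ is $W_\R$. The roots of $\ch H$ are the elements $\gamma\in\sigma(\Phi_0)$ with $2\gamma\notin\sigma(\Phi_0)$.
\end{Theorem}

\begin{proof}
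By (S2), the weights of $\ic_\R^\lambda$ are at most $\lambda$. For $\nu\in W_\R\lambda$, the space $F^\nu(\ic_\R^\lambda)$ is the orientation line of the real cell $(U(\CO)t^\nu)_\R$. So the $\ch S$-characters of the simple objects are linearly independent, and the representation ring of $\ch H$ embeds in that of $\ch S$. Comparing transcendence degrees shows that $\ch S$ is maximal.

Since $\ch H$ centralizes $2\ch\rho_M$, its roots lie in $\sigma(\Phi_0)$. By \eqref{edeg}, $\ch\rho$ vanishes on none of them, and we use it to choose positive roots. Then $\ic_\R^\lambda$ has highest weight $\lambda\in\Lambda_S^+$. Conversely, let $\lambda\in\Lambda_S^+$. In the representation of $\ch G$ with highest weight $\lambda$, the $\ch S$-weight $2\lambda$ maximizes $\ch\rho$, so it is dominant for $\ch H$. Thus $\ch H$ and $W_\R$ have the same dominant chamber. Both Weyl groups act through $W$ and so preserve $(\,,\,)$. They are therefore generated by the same reflections. It follows that $\ch H$ has exactly one root on each ray through an element of $\sigma(\Phi_0)$.

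The involution $\theta$ preserves $\Phi_0$ and its positive part. So the elements of $\Phi_0$ that $\sigma$ maps to a given ray form either one $\theta$-orbit or a triple $\{\alpha,\theta\alpha,\alpha+\theta\alpha\}$ \cite[Section 11]{St68}. In the first case there is one candidate for the root. In the second the candidates are $\gamma=\alpha+\theta\alpha\in\Phi$ and $2\gamma$. It remains to show that no root $\gamma$ of $\ch H$ lies in $\Phi$.

Suppose that one does, and let $\CQ=\ic_\R^\lambda$ be the simple object with extreme weight $\gamma$. The canonical isomorphism $\iota^*\CQ\simeq\CQ$ makes $\iota^*$ an operator on $\hc(\CQ)$ that satisfies \eqref{eiota} for $g\in\ch H$. The involution $\ch\iota$ fixes $\ch S$ pointwise, so it multiplies a root vector $x_\gamma$ by $\pm1$. Hence $\iota^*$ commutes with the isomorphism
$$
x_\gamma^2:F^{-\gamma}(\CQ)\to F^\gamma(\CQ),
$$
and acts by the same sign on the two lines.

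We now calculate these signs. The tangent space of $U(\CO)t^\nu$ at $t^\nu$ is the sum of the lines $t^l\mathfrak g_{\ch\alpha}$ with $\ch\alpha>0$ and $0\le l<\langle\ch\alpha,\nu\rangle$. The map $t\mapsto-t$ acts on such a line by $(-1)^l$. Since $|\langle\ch\alpha,\gamma\rangle|\le3$, the product of the signs for $\nu=\gamma$ and $\nu=-\gamma$ is $(-1)^d$, where $d$ is the number of roots $\ch\alpha$ of $G$ with $\langle\ch\alpha,\gamma\rangle\ge2$. The involution $-s_\gamma$ permutes these roots and fixes only the root with coroot $\gamma$. So $d$ is odd, which is a contradiction.
\end{proof}

\begin{thebibliography}{dCM10}

\bibitem[BL94]{BL94} J.~Bernstein and V.~Lunts, \emph{Equivariant sheaves and functors}, Lecture Notes in Math. 1578, Springer, 1994.

\bibitem[BoT71]{BoT71} A.~Borel and J.~Tits, \emph{\'El\'ements unipotents et sous-groupes paraboliques de groupes r\'eductifs I}, Invent. Math. 12 (1971), 95--104.

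\bibitem[Br03]{Br03} T.~Braden, \emph{Hyperbolic localization of intersection cohomology}, Transform. Groups 8 (2003), 209--216.

\bibitem[BrT72]{BrT72} F.~Bruhat and J.~Tits, \emph{Groupes r\'eductifs sur un corps local I}, Publ. Math. IH\'ES 41 (1972), 5--251.

\bibitem[CN24]{CN24} T.-H.~Chen and D.~Nadler, \emph{Real groups, symmetric varieties and Langlands duality}, arXiv:2403.13995.

\bibitem[Co78]{Co78} C.~Conley, \emph{Isolated invariant sets and the Morse index}, CBMS Regional Conf. Ser. in Math. 38, AMS, 1978.

\bibitem[dCM10]{dCM10} M.~A.~de Cataldo and L.~Migliorini, \emph{The perverse filtration and the Lefschetz hyperplane theorem}, Ann. of Math. 171 (2010), 2089--2113.

\bibitem[De94]{De94} P.~Deligne, \emph{D\'ecompositions dans la cat\'egorie d\'eriv\'ee}, in Motives, Proc. Sympos. Pure Math. 55, Part 1, AMS, 1994, 115--128.

\bibitem[DM82]{DM82} P.~Deligne and J.~Milne, \emph{Tannakian categories}, in Lecture Notes in Math. 900, Springer, 1982, 101--228.

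\bibitem[Ga01]{Ga01} D.~Gaitsgory, \emph{Construction of central elements in the affine Hecke algebra via nearby cycles}, Invent. Math. 144 (2001), 253--280.

\bibitem[Gi95]{Gi95} V.~Ginzburg, \emph{Perverse sheaves on a loop group and Langlands' duality}, arXiv:alg-geom/9511007.

\bibitem[GM93]{GM93} M.~Goresky and R.~MacPherson, \emph{Local contribution to the Lefschetz fixed point formula}, Invent. Math. 111 (1993), 1--33.

\bibitem[Hu75]{Hu75} J.~Humphreys, \emph{Linear algebraic groups}, Grad. Texts in Math. 21, Springer, 1975.

\bibitem[KS17]{KS17} F.~Knop and B.~Schalke, \emph{The dual group of a spherical variety}, arXiv:1702.08264.

\bibitem[Mi88]{Mi88} S.~Mitchell, \emph{Quillen's theorem on buildings and the loops on a symmetric space}, Enseign. Math. 34 (1988), 123--166.

\bibitem[MT24]{MT24} M.~Macerato and J.~Taylor, \emph{The real affine Grassmannian and quantum $\on{SL}(2)$}, arXiv:2408.00931.

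\bibitem[MV07]{MV07} I.~Mirkovi\'c and K.~Vilonen, \emph{Geometric Langlands duality and representations of algebraic groups over commutative rings}, Ann. of Math. 166 (2007), 95--143.

\bibitem[Na05]{Na05} D.~Nadler, \emph{Perverse sheaves on real loop Grassmannians}, Invent. Math. 159 (2005), 1--73; arXiv:math/0202150.

\bibitem[NP01]{NP01} B.~C.~Ng\^o and P.~Polo, \emph{R\'esolutions de Demazure affines et formule de Casselman--Shalika g\'eom\'etrique}, J. Algebraic Geom. 10 (2001), 515--547.

\bibitem[PS86]{PS86} A.~Pressley and G.~Segal, \emph{Loop groups}, Oxford University Press, 1986.

\bibitem[St68]{St68} R.~Steinberg, \emph{Lectures on Chevalley groups}, Yale University, 1968.

\bibitem[SV17]{SV17} Y.~Sakellaridis and A.~Venkatesh, \emph{Periods and harmonic analysis on spherical varieties}, Ast\'erisque 396 (2017).

\bibitem[YZ11]{YZ11} Z.~Yun and X.~Zhu, \emph{Integral homology of loop groups via Langlands dual groups}, Represent. Theory 15 (2011), 347--369.

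\bibitem[Zh17]{Zh17} X.~Zhu, \emph{An introduction to affine Grassmannians and the geometric Satake equivalence}, in IAS/Park City Math. Ser. 24, AMS, 2017, 59--154.

\end{thebibliography}

\end{document}
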